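\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{point}[prop]{}
\newtheorem{Def}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\QQ}{\mathbf Q}
\newcommand{\NN}{\mathbf N}
\newcommand{\cS}{\mathcal S}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\fbar}{bar}

\title{Noise, relations, and feature counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55N31, 18E10}

\begin{document}

\begin{abstract}
Scolamiero, Chach\'olski, Lundman, Ramanujam and \"Oberg attached to every noise system a distance between multidimensional persistence modules and a feature counting invariant, and they showed that this invariant is $1$-Lipschitz. We give a simpler proof of their theorem. It compares modules through linear relations and rests on one inequality: transporting two nested submodules along a relation cannot increase the size of their quotient. For one parameter we also give a short proof of their description of the invariant in terms of the barcode, and extend it to noise systems that are not closed under direct sums.
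\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof that the \emph{feature counting invariant} of~\cite{Noise} is stable. This invariant depends on a \emph{noise system}, which specifies how small each persistence module is. Two modules $F$ and $G$ are near each other if they are joined by a span $F\leftarrow H\to G$ whose two kernels and two cokernels are small. The invariant $\fbar(F)$ records, at each scale $t$, the least number of generators of a module whose distance to $F$ is less than $t$. The main theorem of~\cite{Noise}, Proposition 9.3 there, says that $F\mapsto\fbar(F)$ is $1$-Lipschitz for any noise system and any number of parameters.

The work in this theorem lies in the triangle inequality for the distance. The passage from there to stability is formal, and was isolated in~\cite[Section 3]{GC} under the name hierarchical stabilization. In~\cite[Propositions 8.1, 8.2 and 8.5]{Noise} the triangle inequality is obtained in three stages. One first compares the kernels and the cokernels of parallel arrows in a pull-back square. One then bounds the kernel and the cokernel of a composition by means of two exact sequences. Finally one applies both results to each leg of a composed span. The later treatments known to us, for amplitudes in~\cite{GNOW} and for norms and valuations in~\cite[Theorem 2.5 and Proposition 4.3]{ACK}, follow the same route. The path metrics of~\cite{BSS} satisfy the triangle inequality by construction, but they allow zigzags of any length, and identifying them with the distance of~\cite{Noise} brings the same stages back.

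We propose to let a span act on submodules, and to stop following the kernels and cokernels of its legs. A span determines a linear relation, and a relation carries submodules of $F$ to submodules of $G$. This operation does not increase the size of a quotient of nested submodules (Proposition~\ref{prop shrink}). The cost of the span can be read off from how far the relation and its opposite move the zero submodule and the whole module. The triangle inequality is then an inspection of a single chain of submodules (Proposition~\ref{prop triangle}), and stability follows (Theorem~\ref{thm lipschitz}). Thus one elementary inequality replaces both the pull-back lemma and the composition lemma, and it treats kernels and cokernels alike. No result of~\cite{Noise} is used in this proof.

The ingredients have a history. Linear relations and their elementary properties are classical, see~\cite{MacLane}. The size function we use is the amplitude of~\cite{GNOW}. That it suffices to consider spans contained in $F\oplus G$ is observed in~\cite[Theorem 2.5.(4)]{ACK}. Moreover the composite of two relations is the image of the pull-back used in~\cite{Noise}. Our contribution is the way in which this composite is estimated.

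The second principal result of~\cite{Noise}, Proposition 10.2 there, concerns one parameter and noise systems closed under direct sums. It says that $\fbar(F)_t$ is the number of bars of $F$ that are not noise at scale $t$. Its central step is stated there without proof. Formulas in terms of bars were later proved for contours in~\cite{CR}, and for the noise systems given by $p$-norms in~\cite{AGRS}, the latter through a theory of bar-to-bar morphisms. In Theorem~\ref{thm bars} we prove one formula valid for every noise system, by a short exchange argument. We are not aware of an earlier statement in this generality.

\medskip

\paragraph{\em Organisation of the Paper.} Section~\ref{sec notation} collects the definitions. In Section~\ref{sec relations} we discuss relations and prove the triangle inequality. Stability is deduced in Section~\ref{sec stability}. Section~\ref{sec bars}, on which the proof of stability does not depend, treats the case of one parameter.

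\section{Notation and Background}\label{sec notation}

\begin{point}\label{pt tame}
{\bf Tameness.}
Fix a field $K$ and an integer $r\geq 1$. We write $\QQ$ for the poset of non-negative rational numbers and give $\QQ^r$ the product order. A functor always means a functor $\QQ^r\to\Vect_K$, and an element of a functor is an element of one of its values. For a positive rational $\alpha$, a functor $F$ is {\bf $\alpha$-tame} if $F(\alpha\lfloor v/\alpha\rfloor\leq v)$ is an isomorphism for all $v$, where the floor is taken coordinatewise. It is {\bf tame} if it is $\alpha$-tame for some $\alpha$.

An $\alpha$-tame functor is $\alpha/n$-tame for every positive integer $n$. Hence finitely many tame functors are $\alpha$-tame for a common $\alpha$. A diagram of $\alpha$-tame functors has isomorphic values at $\alpha\lfloor v/\alpha\rfloor$ and at $v$, via the structure maps. Therefore finite direct sums, kernels, images and quotients formed from it are $\alpha$-tame, and so are sums and intersections of two $\alpha$-tame subfunctors. Every functor constructed below arises in this way and is thus tame.
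\end{point}

\begin{point}\label{pt size}
{\bf Noise and size.}
A {\bf noise system}~\cite[Definition 6.1]{Noise} is an increasing family $\{\cS_\epsilon\}_{\epsilon\in\QQ}$ of collections of tame functors, each containing $0$, subject to two conditions on exact sequences $0\to X\to Y\to Z\to 0$ of tame functors. If $Y\in\cS_\epsilon$, then $X,Z\in \cS_\epsilon$. If $X\in\cS_\epsilon$ and $Z\in\cS_\tau$, then $Y\in\cS_{\epsilon+\tau}$. We fix an arbitrary noise system for the rest of the paper.

The {\bf size} of a tame functor is $|X|:=\inf\{\epsilon\mid X\in\cS_\epsilon\}$, where $\inf\emptyset=\infty$. The two conditions give:
\begin{enumerate}
\item a tame subfunctor or quotient of $X$ has size at most $|X|$, and in particular isomorphic functors have equal size;
\item $|C/A|\leq |B/A|+|C/B|$ for tame functors $A\subset B\subset C$.
\end{enumerate}
\end{point}

\begin{point}\label{pt distance}
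{\bf Distance.}
For tame functors $F$ and $G$ set
\[d(F,G):=\inf\big(|\ker\phi|+|\coker\phi|+|\ker\psi|+|\coker\psi|\big),\]
the infimum being taken over all spans $F\xleftarrow{\phi}H\xrightarrow{\psi}G$ of tame functors. In \cite[Definitions 8.4 and 8.6]{Noise} one takes the infimum of $\epsilon_1+\dots+\epsilon_4$ over all spans whose four kernels and cokernels lie in $\cS_{\epsilon_1},\dots,\cS_{\epsilon_4}$ respectively. This is the same number, because the four indices can be chosen independently. Clearly $d$ is symmetric and $d(F,F)=0$.
\end{point}

\begin{point}\label{pt bar}
{\bf Feature counting.}
The {\bf rank} of a tame functor is the least number of elements generating it, or $\infty$ if no finite set does. The {\bf feature counting invariant} of a tame functor $F$ is the non-increasing function $\fbar(F)\colon\QQ\to\NN\cup\{\infty\}$ given by $\fbar(F)_0:=\rank(F)$ and
\[\fbar(F)_t:=\min\{\rank(X)\mid X\text{ is tame and }d(F,X)<t\}\qquad\text{for }t>0.\]
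In~\cite{Noise} the functor $F$ is assumed to be compact, that is, of finite rank. This only serves to make the values finite.

Two such functions $f$ and $g$ are {\bf $\epsilon$-interleaved} if $f_t\geq g_{t+\epsilon}$ and $g_t\geq f_{t+\epsilon}$ for all $t$ in $\QQ$. Their distance $d(f,g)$ is the infimum of those $\epsilon$ in $\QQ$ for which this holds.
\end{point}

\section{Relations}\label{sec relations}

In this section we express the distance through relations and prove the triangle inequality.

\begin{Def}
A {\bf relation} from a tame functor $F$ to a tame functor $G$ is a tame subfunctor $R\subset F\oplus G$. For a tame subfunctor $A\subset F$, let $RA\subset G$ consist of those $y$ for which $(x,y)\in R$ for some $x\in A$. The {\bf defect} of $R$ is
\[e(R):=|R0|+|G/RF|.\]
\end{Def}

Exchanging the two coordinates gives the {\bf opposite} relation $R^\op$ from $G$ to $F$. If $S$ is a relation from $G$ to $E$, the {\bf composite} $SR$ consists of the pairs $(x,z)$ such that $(x,y)\in R$ and $(y,z)\in S$ for some $y$. It is tame, being the image in $F\oplus E$ of $(R\oplus E)\cap(F\oplus S)$. As for relations between sets, $(SR)A=S(RA)$ and $(SR)^\op=R^\op S^\op$.

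\begin{point}\label{pt spans}
{\bf Spans as relations.}
Given a span $F\xleftarrow{\phi}H\xrightarrow{\psi}G$, let $R$ be the image of $H$ in $F\oplus G$. Then $R0=\psi(\ker\phi)$ and $RF=\psi(H)$. This and the symmetric statement give
\[e(R)\leq|\ker\phi|+|\coker\psi|,\qquad e(R^\op)\leq|\ker\psi|+|\coker\phi|.\]
Both are equalities if $H\to F\oplus G$ is injective, and every relation comes from such a span, namely from its two projections. Therefore
\[d(F,G)=\inf\{e(R)+e(R^\op)\mid R\text{ is a relation from $F$ to $G$}\}.\]
\end{point}

Here is the inequality on which the proof rests.

\begin{prop}\label{prop shrink}
If $R$ is a relation from $F$ to $G$ and $A\subset B\subset F$ are tame, then $|RB/RA|\leq|B/A|$.
\end{prop}

\begin{proof}
The quotient of $R\cap(B\oplus G)$ by $R\cap(A\oplus G)$ embeds in $B/A$ by the first projection, and maps onto $RB/RA$ by the second. Apply~\ref{pt size}.(1).
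\end{proof}

\begin{prop}\label{prop triangle}
For tame functors $F$, $G$ and $E$ we have $d(F,E)\leq d(F,G)+d(G,E)$.
\end{prop}

\begin{proof}
Let $R$ be a relation from $F$ to $G$, and $S$ a relation from $G$ to $E$. Applying $S$ to $0\subset R0\subset RF\subset G$ gives the chain
\[0\subset S0\subset SR0\subset SRF\subset SG\subset E.\]
By~\ref{pt size}.(2) and then Proposition~\ref{prop shrink},
\begin{align*}
e(SR)&\leq |S0|+|SR0/S0|+|SG/SRF|+|E/SG|\\
&\leq |S0|+|R0|+|G/RF|+|E/SG|=e(R)+e(S).
\end{align*}
Add to this the same inequality for $(SR)^\op=R^\op S^\op$, and take the infimum over $R$ and $S$ using~\ref{pt spans}.
\end{proof}

\section{Stability of the Feature Counting Invariant}\label{sec stability}

We can now prove the main theorem of~\cite{Noise}. This last step is the same as in~\cite{Noise} and~\cite{GC}.

\begin{thm}\label{thm lipschitz}
For any noise system and any tame functors $F,G\colon\QQ^r\to\Vect_K$, in particular for compact ones,
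\[d(\fbar(F),\fbar(G))\leq d(F,G).\]
\end{thm}

\begin{proof}
We may assume that $d(F,G)$ is finite. Let $\epsilon>d(F,G)$ be rational and let $t$ be in $\QQ$. Choose $X$ of rank $\fbar(F)_t$, with $X=F$ if $t=0$ and with $d(F,X)<t$ otherwise. Proposition~\ref{prop triangle} gives $d(G,X)<t+\epsilon$, so $\fbar(G)_{t+\epsilon}\leq\fbar(F)_t$. The same holds with $F$ and $G$ exchanged. Hence the two invariants are $\epsilon$-interleaved for every rational $\epsilon>d(F,G)$.
\end{proof}

\section{Counting Bars for $r=1$}\label{sec bars}

In this section $r=1$, and we compute the invariant from the barcode. For $w$ in $\QQ$ and $u>w$ in $\QQ\cup\{\infty\}$, the {\bf bar} $[w,u)$ is the functor with value $K$ at those $v$ for which $w\leq v<u$, with value $0$ elsewhere, and with identity maps between its non-zero values. By the structure theorem for finitely generated graded modules over $K[x]$ (see~\cite{ZC}), the compact tame functors are exactly the finite direct sums of bars.

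Finitely many elements of a tame functor generate a tame subfunctor, namely the image of a finite direct sum of bars $[w,\infty)$. We also note that a non-zero $\alpha$-tame functor has a first non-zero value, taken at a multiple of $\alpha$. The following facts are standard (compare~\cite[Section 4]{CR}), and we include their proofs.

\begin{prop}\label{prop rank}
Let $X\colon\QQ\to\Vect_K$ be a tame functor generated by $n$ elements.
\begin{enumerate}
\item Every tame subfunctor $Y\subset X$ is generated by at most $n$ elements.
\item If $X$ contains a direct sum of $k$ non-zero tame subfunctors, then $k\leq n$.
\end{enumerate}
\end{prop}

\begin{proof}
\noindent
(1):\quad We use induction on $n$, the case $n=0$ being clear. Let $X'$ be generated by the first $n-1$ generators. By induction $Y\cap X'$ needs at most $n-1$ generators. The quotient $Y/(Y\cap X')$ embeds in $X/X'$, whose values have dimension at most one and whose structure maps out of non-zero values are surjective. So this quotient is either zero or generated by one element of its first non-zero value.
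\medskip

\noindent
(2):\quad Let $Y=Y_1\oplus\dots\oplus Y_k$ be the direct sum. By (1) it has at most $n$ generators, and their classes span the vector space
\[\overline Y:=\bigoplus_{v\in\QQ}\Big(Y(v)\Big/\sum_{u<v}\im Y(u\leq v)\Big).\]
We have $\overline Y=\overline{Y_1}\oplus\dots\oplus\overline{Y_k}$, and $\overline{Y_i}$ contains the first non-zero value of $Y_i$. Thus $k\leq\dim\overline Y\leq n$.
\end{proof}

The next proof begins by lifting generators, as does that of~\cite[Proposition 10.1]{Noise}. It continues with the exchange argument familiar from the theory of uniform dimension~\cite[\S6]{Lam}.

\begin{thm}\label{thm bars}
Let $F=\bigoplus_{i\in I}B_i$ be a finite direct sum of bars, and for $J\subset I$ put $B_J:=\bigoplus_{i\in J}B_i$. For any noise system and any $t>0$,
\[\fbar(F)_t=\min\{\#(I\setminus J)\mid J\subset I\text{ and }|B_J|<t\}.\]
\end{thm}

\begin{proof}
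The inclusion $B_{I\setminus J}\subset F$ shows that $d(F,B_{I\setminus J})\leq|B_J|$, and $B_{I\setminus J}$ is generated by $\#(I\setminus J)$ elements. Hence $\fbar(F)_t$ is at most the stated minimum.

For the converse, let $G$ have rank $n:=\fbar(F)_t$ and satisfy $d(G,F)<t$. By~\ref{pt spans} there is a relation $R$ from $G$ to $F$ with $e(R)<t$. By Proposition~\ref{prop rank}.(1), the subfunctor $R^\op F\subset G$ has generators $x_1,\dots,x_m$ with $m\leq n$. Choose $y_j$ with $(x_j,y_j)\in R$, and let $A\subset F$ be generated by $y_1,\dots,y_m$. If $(x,y)\in R$, then $x$ lies in $R^\op F$, so $(x,a)\in R$ for some $a\in A$, and $y-a\in R0$. Thus $RG=A+R0$. In particular $RG/A$ is a quotient of $R0$, and
\[|F/A|\leq|RG/A|+|F/RG|\leq e(R)<t.\]

Let $J\subset I$ be maximal subject to $A\cap B_J=0$. Then $B_J$ embeds in $F/A$, so $|B_J|<t$. Let $p\colon F\to B_{I\setminus J}$ be the projection. For each $i\notin J$, maximality provides a non-zero element of $A\cap(B_J\oplus B_i)$. It does not lie in $B_J$, so $p$ maps it to a non-zero element of $p(A)\cap B_i$. The functor $p(A)$ has at most $n$ generators and contains the direct sum of the non-zero subfunctors $p(A)\cap B_i$ for $i\notin J$. Proposition~\ref{prop rank}.(2) gives $\#(I\setminus J)\leq n$.
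\end{proof}

As a special case we recover~\cite[Proposition 10.2]{Noise}:

\begin{cor}\label{cor bars}
Assume in addition that each $\cS_\epsilon$ is closed under finite direct sums. Then $\fbar(F)_t$ is the number of $i$ in $I$ such that $B_i$ belongs to no $\cS_\epsilon$ with $\epsilon<t$.
\end{cor}

\begin{proof}
Under this assumption $|B_J|<t$ if and only if $|B_i|<t$ for all $i$ in $J$. The minimum in Theorem~\ref{thm bars} is therefore attained at $J=\{i\mid |B_i|<t\}$.
\end{proof}

\begin{example}
For the standard noise, $\cS_\epsilon$ consists of the tame functors $X$ with $X(v\leq v+\epsilon)=0$ for all $v$. The bar $[w,u)$ has size $u-w$, and Corollary~\ref{cor bars} says that $\fbar(F)_t$ is the number of bars of length at least $t$.

Now let $\cS_\epsilon$ consist of the tame functors all of whose values have dimension at most $\epsilon$. This noise system is not closed under direct sums. By Theorem~\ref{thm bars}, $\fbar(F)_t$ is the least number of bars that must be removed in order to leave fewer than $t$ bars over every point. For instance, if $F$ is the direct sum of three copies of $[0,1)$, then $\fbar(F)_2=2$, although each of its bars belongs to $\cS_1$.
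\end{example}

\end{document}
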